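\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LTL}{\ensuremath{\mathrm{LTL}}}
\newcommand{\TL}{\ensuremath{\mathrm{TeamLTL}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\TOWER}{\ensuremath{\mathrm{TOWER(poly)}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\bor}{\varovee}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\me}{\mathsf{e}}
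\newcommand{\mm}{\mathsf{m}}
\newcommand{\code}{\mathit{code}}
\newcommand{\start}{\mathit{start}}
\newcommand{\first}{\mathit{first}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Addr}{\mathrm{Addr}}
\newcommand{\Traces}{\mathrm{Traces}}

\title{Asynchronous TeamLTL beyond Left-Flatness:\\
Tower-Completeness and a Classification of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of model checking asynchronous \TL{} with the Boolean disjunction under the strict, multiset-based semantics. Kontinen, Sandstr\"om and Virtema proved \PSPACE-completeness for left-flat formulae and asked about the general case. We show that it is \TOWER-complete. A fixed two-state Kripke structure and two occurrences of the Boolean disjunction suffice for hardness, whereas one occurrence keeps the problem in \PSPACE. We also determine exactly which finite sets of generalised atoms with the empty team property keep model checking or satisfiability in \PSPACE, under either the strict or the lax semantics. All other such sets give \TOWER-hard problems.
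\end{abstract}

\section{Introduction}

Linear temporal logic (\LTL) \cite{Pnueli} describes the executions of a system one at a time. Requirements such as noninterference compare several executions and are known as \emph{hyperproperties} \cite{CS}. One way to express them is to add trace quantifiers, as in HyperLTL \cite{Hyper}. Another is to evaluate formulae on a whole \emph{team} of traces, which gives \TL{} \cite{KMVZ}. In asynchronous \TL{} each trace advances at its own pace. This logic collapses to \LTL, so the interest lies in its extensions by the Boolean disjunction $\bor$ and by atoms such as dependence, independence and inclusion.

Krebs et al.\ \cite{KMVZ} introduced \TL{} and showed that asynchronous model checking with dependence atoms is NEXPTIME-hard. In the synchronous variant, Boolean negation makes model checking as hard as third-order arithmetic \cite{Lueck20}, and inclusion atoms together with $\bor$ already make it undecidable \cite{VHFKY}. Kontinen, Sandstr\"om and Virtema \cite{KSV} distinguished two asynchronous semantics: a \emph{strict} one based on multisets and a \emph{lax} one based on sets. They proved that model checking and satisfiability of $\TL(\bor)$ are \PSPACE-complete under the lax semantics. For the strict semantics they obtained the same result for \emph{left-flat} formulae, in which $\bor$ occurs neither under $\G$ nor on the left of $\U$. They also placed a lax fragment with Boolean negation in \TOWER, and later related their lax logics to fragments of HyperLTL \cite{KSV24}. The complexity of strict model checking without left-flatness is one of the open questions of \cite{KSV}. We know of no previous upper bound for it, and of no lower bound beyond \PSPACE.

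\medskip\noindent\textbf{Our contribution.}
We answer this question: strict model checking of $\TL(\bor)$ is \TOWER-complete (Theorem~\ref{thm:main}). Thus passing from sets to multisets makes a negation-free, downward closed logic non-elementary. The threshold is sharp, since one occurrence of $\bor$ gives \PSPACE{} and two give \TOWER-hardness. Strict model checking with dependence atoms is also \TOWER-complete, which improves the lower bound of \cite{KMVZ}.

We then classify generalised atoms (Theorem~\ref{thm:atoms} and Table~\ref{tab}). The classification shows that the \PSPACE{} bound of \cite{KSV} for the lax semantics extends to the downward closed atoms and to no others with the empty team property. For those other atoms we prove completeness under the strict semantics wherever hardness holds, but only hardness under the lax semantics.

Our lower bounds use Stockmeyer's idea of nested counters \cite{Stockmeyer}. The closest earlier result in team semantics is L\"uck's theorem that satisfiability of modal team logic is \TOWER-complete \cite{Lueck19}, which relies on Boolean negation. Here the counters are instead verified by a game played on all traces in parallel. Our general upper bound adapts the classical threshold argument for monadic logic.

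\begin{table}[t]
\centering\small
\begin{tabular}{lllll}\toprule
& & \multicolumn{2}{c}{strict semantics} & lax semantics\\
\cmidrule(lr){3-4}\cmidrule(lr){5-5}
Atoms & Example & model checking & satisfiability & both problems\\\midrule
flat & literals & \PSPACE & \PSPACE & \PSPACE\\
downward closed & dependence & \textbf{TOWER} & \PSPACE & \PSPACE\\
singleton closed & independence & \textbf{TOWER} & \PSPACE & \textbf{TOWER-hard}\\
all & inclusion & \textbf{TOWER} & \textbf{TOWER} & \textbf{TOWER-hard}\\\bottomrule
\end{tabular}
\caption{Asynchronous \TL{} with a finite set of atoms having the empty team property. The first row that covers all the atoms applies. TOWER stands for \TOWER, and entries not marked ``hard'' are completeness results. The bold entries are new. The others are known or follow easily from \cite{KMVZ,KSV}.}
\label{tab}
\end{table}

\section{Preliminaries}

We use the definitions of \cite{KSV}. The formulae of \LTL{} are built from literals $p,\neg p$ by $\land,\lor,\X,\G,\U$, and $\F\varphi$ abbreviates $\top\U\varphi$. A \emph{trace} $t$ is an infinite sequence of sets of propositions, and $t[i,\infty]$ is its suffix from position $i$. For an \LTL-formula $\alpha$, we write $\neg\alpha$ for its negation in negation normal form. Our reductions negate only formulae with bounded nesting of $\U$, so this has polynomial cost. Our \PSPACE{} algorithms use classical \LTL{} with unrestricted negation.

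A \emph{team} is a set of traces and a \emph{multiteam} is an indexed family of traces. Distinct members of a multiteam may be equal as traces. For $f\colon T\to\N$, the multiteam $T[f,\infty]$ has one member $t[f(t),\infty]$ for each member $t$ of $T$.

\begin{definition}[Strict semantics]
A multiteam $T$ satisfies a literal if all its members do, and $\land$ has its usual meaning. Furthermore,
\begin{align*}
T&\models\varphi\bor\psi &&\Leftrightarrow&& T\models\varphi\text{ or }T\models\psi,\\
T&\models\varphi\lor\psi &&\Leftrightarrow&& T_1\models\varphi\text{ and }T_2\models\psi\text{ for some }T_1\uplus T_2=T,\\
T&\models\X\varphi &&\Leftrightarrow&& T[1,\infty]\models\varphi,\\
T&\models\G\varphi &&\Leftrightarrow&& T[f,\infty]\models\varphi\text{ for all }f,\\
T&\models\varphi\U\psi &&\Leftrightarrow&& \text{for some $f$: }T[f,\infty]\models\psi\text{ and }T'[f',\infty]\models\varphi\text{ for all }f'<f.
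\end{align*}
Here $T'$ consists of the members with $f(t)\ne0$, and $f'<f$ is meant pointwise on $T'$.
\end{definition}

The \emph{lax semantics} is defined on teams, with $T_1\cup T_2=T$ in the clause for $\lor$. Each $f(t)$ is now a nonempty subset of $\N$, and $T[f,\infty]=\{t[i,\infty]\mid t\in T,\ i\in f(t)\}$. In the clause for $\U$ we take $T'=\{t\mid f(t)\ne\{0\}\}$. The relation $f'<f$ means that, for all $t\in T'$, we have $\min f'(t)\le\min f(t)$ and, if $f(t)$ is finite, $\max f'(t)<\max f(t)$. The condition on $f'$ is waived if $T'=\emptyset$.

A \emph{generalised atom} is given by a nonempty family $\B$ of subsets of $\{0,1\}^n$. For a tuple $\bar\alpha$ of $n$ \LTL-formulae, the \emph{value set} of $T$ is the set of tuples of truth values that $\bar\alpha$ takes on members of $T$. We put $T\models[\bar\alpha]_\B$ iff this set belongs to $\B$. The atom has the \emph{empty team property} if $\emptyset\in\B$. Such an atom is
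\begin{itemize}
\item \emph{flat} if $\B$ is the power set of $\bigcup\B$;
\item \emph{downward closed} if $S\subseteq R\in\B$ implies $S\in\B$;
\item \emph{singleton closed} if $a\in R\in\B$ implies $\{a\}\in\B$.
\end{itemize}
Each condition implies the next. Dependence atoms are downward closed but not flat; the simplest is the constancy atom, which is equivalent to $\alpha\bor\neg\alpha$. The independence atom, which says that the value set of $(\alpha,\beta)$ is a Cartesian product, is singleton closed but not downward closed. The inclusion atom $\alpha\subseteq\beta$ is not singleton closed, as the value set $\{(0,1),(1,0)\}$ shows.

We write $\TL(\A)$ for the extension of \LTL{} by the atoms and connectives in $\A$. \emph{Model checking} asks whether the set $\Traces(K)$ of traces of a finite Kripke structure $K$, each taken once, satisfies a given formula. \emph{Satisfiability} asks whether some nonempty (multi)team does. Let $\exp_0(1)=1$ and $\exp_{k+1}(1)=2^{\exp_k(1)}$. Then $\TOWER=\mathrm{TIME}(\exp_{n^{O(1)}}(1))$. Hardness refers to polynomial-time many-one reductions.

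We use three published results.
\begin{itemize}
\item[(F1)] Under both semantics, $T$ satisfies an \LTL-formula iff all its members do \cite{KMVZ,KSV}.
\item[(F2)] Under the lax semantics, $T$ satisfies a $\TL(\bor)$-formula iff it satisfies one of the \LTL-formulae obtained by selecting one side of each occurrence of $\bor$ \cite{KSV}.
\item[(F3)] Model checking and satisfiability of \LTL{} are \PSPACE-complete \cite{SC}.
\end{itemize}
For an \LTL-formula $\alpha$, put $\alpha\hookrightarrow\varphi:=\neg\alpha\lor(\alpha\land\varphi)$. By (F1), this says that the members satisfying $\alpha$ form a (multi)team satisfying $\varphi$. Note also that all our connectives are monotone: weakening a subformula outside the atoms weakens the formula.

\section{Normal Form Theorems}

This section concerns the strict semantics. Its two normal forms provide our upper bounds.

\subsection{TeamLTL with the Boolean disjunction and atoms}

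A \emph{colouring} is a finite set $C$ of \LTL-formulae such that every trace satisfies exactly one of them. The \emph{$m$-profile} of a multiteam maps each $c\in C$ to the minimum of $m$ and the number of members of colour $c$. We say that two sets \emph{agree up to $m$} if they have the same size or both have at least $m$ elements.

\begin{lemma}\label{lem:split}
Let $I$ and $J$ agree up to $qm$. For every partition of $I$ into $q$ possibly empty parts there is such a partition of $J$ in which corresponding parts agree up to $m$.
\end{lemma}
\begin{proof}
If $|I|<qm$, use a bijection. Otherwise some part $I_i$ has at least $m$ elements. Give each $J_j$ with $j\ne i$ exactly $\min(|I_j|,m)$ elements. At least $m$ elements remain for $J_i$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\A$ consist of $\bor$, all dependence atoms and finitely many further generalised atoms. From $\varphi\in\TL(\A)$ one can compute, in time $\exp_{O(|\varphi|)}(1)$, a colouring $C$, a number $m$ and a set $V_\varphi$ such that $T\models\varphi$ iff the $m$-profile of $T$ is in $V_\varphi$.
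\end{theorem}
\begin{proof}
We use induction on $\varphi$. For a literal or an atom, the colours are the possible tuples of truth values and $m=1$. For a binary connective, we first pass to a common refinement $C$ of the two colourings and to the larger threshold $m$. The old profiles can be read off the new one, which settles $\land$ and $\bor$.

Let $\varphi$ be $\psi\lor\theta$, $\psi\U\theta$, $\X\psi$ or $\G\psi$, with $\theta:=\top$ in the last two cases. We assign to each trace $t$ a set of \emph{offers} $(c,S)$, where $c\in C\cup\{*\}$ and $S\subseteq C$. Write $c(i)$ for the colour of $t[i,\infty]$. The offers are
\begin{align*}
\lor&:\ (c(0),\emptyset)\text{ and }(*,\{c(0)\}), &
\U&:\ (c(i),\{c(j)\mid j<i\})\text{ for all }i\in\N,\\
\X&:\ (*,\{c(1)\}), &
\G&:\ (*,\{c(j)\mid j\in\N\}).
\end{align*}
By the semantics, $T\models\varphi$ iff one can select an offer for each member so that
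\begin{itemize}
\item[(i)] the first components other than $*$ have a profile in $V_\theta$, and
\item[(ii)] every choice of one colour from each nonempty second component has a profile in $V_\psi$.
\end{itemize}
Having a given offer is definable in \LTL. The only case that is not immediate is $\U$ with $S\ne\emptyset$. There we put $\sigma=\bigvee S$ and take the disjunction, over all enumerations $c_1,\dots,c_r$ of $S$, of
\[
c_1\land\X\bigl(\sigma\U(c_2\land\X(\sigma\U\cdots(c_r\land\X(\sigma\U c))\cdots))\bigr).
\]
The new colour of a trace is its set of offers. The new threshold is $m'=q|C|m$, where $q$ is the number of possible offers.

Suppose that $T_1\models\varphi$ and that $T_2$ has the same $m'$-profile. Apply Lemma~\ref{lem:split} in each new colour class. This transfers the selection for $T_1$ to $T_2$ so that, for each offer, the sets of members selecting it agree up to $|C|m$. Condition (i) is preserved. A choice violating (ii) in $T_2$ would transfer back to $T_1$ by the same lemma. Hence $T_2\models\varphi$.

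We compute $V_\varphi$ by testing (i) and (ii) exhaustively on families with at most $m'$ members of each new colour. Each induction step costs a fixed number of exponentials in the size of the previous data, which gives the time bound.
\end{proof}

\subsection{TeamLTL with a single Boolean disjunction}

\begin{definition}
A \emph{ladder} consists of \LTL-formulae $\alpha,\beta$ and pairs $(\delta_j,\gamma_j)$, $0\le j\le m$, such that
\[
\gamma_0\models\dots\models\gamma_m\equiv\alpha\land\beta
\quad\text{and}\quad
\alpha\lor\beta\equiv\delta_m\models\dots\models\delta_0 .
\]
A multiteam satisfies the ladder if it satisfies $\alpha$, or satisfies $\beta$, or for some $j$ all its members satisfy $\delta_j$ and at most one violates $\gamma_j$.
\end{definition}

\begin{theorem}\label{thm:ladder}
Every $\TL(\bor)$-formula with exactly one occurrence of $\bor$ is equivalent to a ladder computable in polynomial time.
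\end{theorem}
\begin{proof}
We first show that $T$ fails a ladder iff it contains one of the following \emph{obstructions}:
\begin{itemize}
\item[(a)] a member violating $\delta_0$;
\item[(b)] two distinct members, one violating $\alpha$ and the other $\beta$;
\item[(c)] two distinct members, one violating $\delta_{j+1}$ and the other $\gamma_j$, for some $j<m$.
\end{itemize}
If $T\models\alpha$ or $T\models\beta$, there is no obstruction. Suppose that all members satisfy $\delta_i$ and at most one violates $\gamma_i$. Then (a) is impossible. An obstruction (c) would need $j\ge i$, so both (b) and (c) would give two members violating $\gamma_i$.

Conversely, suppose that $T$ has no obstruction and satisfies neither $\alpha$ nor $\beta$. By (b), one member $t$ violates both formulae and all others satisfy both. By (a), $t$ satisfies $\delta_j$ but not $\delta_{j+1}$ for some $j<m$. By (c), all other members satisfy $\gamma_j$. So $T$ satisfies the ladder.

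The given formula arises from some $\alpha\bor\beta$ by repeatedly applying operators $O$ of the forms $\eta\land\cdot$, $\eta\lor\cdot$, $\X\cdot$, $\eta\U\cdot$, $\G\cdot$ and $\cdot\U\eta$, where $\eta$ is in \LTL. We start from the ladder with the single pair $(\alpha\lor\beta,\alpha\land\beta)$. To treat $O$, apply it to every formula of the ladder and append the pair $(O\alpha\lor O\beta,\,O\alpha\land O\beta)$. By monotonicity the result is a ladder. All formulae stay of linear length.

The first four operators distribute over Boolean disjunction. They turn ``all members satisfy $\delta$ and at most one violates $\gamma$'', where $\gamma\models\delta$, into the same statement for $O\delta$ and $O\gamma$. The appended pair changes nothing, since its condition implies $T\models O\alpha$ or $T\models O\beta$.

For the last two operators we use obstructions. If $O$ is $\cdot\U\eta$ and a member violates $\F\eta$, then both the formula and the new ladder fail, the latter by (a). Otherwise, as ladders are downward closed, we may take $f(t)$ to be the first position satisfying $\eta$. Call a position \emph{allowed} if it precedes $f(t)$; for $\G$, all positions are allowed. A member violates $O\chi$ iff it violates $\chi$ at an allowed position, and distinct members are moved independently. Hence the formula fails iff the new ladder has an obstruction (a), (b), or (c) with $j<m$. The remaining case, (c) with $j=m$, is an instance of (b), because $O(\alpha\land\beta)\equiv O\alpha\land O\beta$.
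\end{proof}

\section{Games on Teams}

We now prepare the lower bounds. We describe games on sets of finite words and translate them into formulae.

\subsection{Moves as formulae}

A \emph{head} is a word over a finite alphabet $\Sigma$ together with a position in it. A \emph{move} is $\exists(D,E)$ or $\forall(D,E)$, where $E\subseteq D\subseteq\Sigma$. The \emph{options} of a head at position $i$ are the positions $j\ge i$ that carry a letter of $D$ and such that no letter of $E$ occurs at $i,\dots,j-1$. In an $\exists$-move Eve chooses an option for every head, and in a $\forall$-move Adam does.

We apply a move only when every head has a letter of $E$ at or after its position, so options always exist. A head on a letter of $E$ cannot move, and we say that it \emph{rests}. To \emph{freeze} a letter is to add it to both $D$ and $E$. A \emph{game} consists of a set $W\subseteq\Sigma^+$, a finite sequence of moves and a winning condition on the final letters. It starts with one head at the beginning of each word of $W$. We always present $W$ as the intersection of a list of deterministic finite automata.

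We encode $w\in W$ as a trace over one proposition $p$. Append infinitely many copies of a new padding letter. Annotate each letter with the first letter of $w$ and with the states of all automata just before it; padding leaves the states unchanged. Write each annotated letter as bits $b_1,\dots,b_l$ and replace it by the \emph{frame}
\[
1\,1\,0\,b_1\,0\,b_2\,0\cdots b_l\,0
\]
of length $\lambda=2l+3$. Reading $1$ as $\{p\}$ and $0$ as $\emptyset$ gives the \emph{code} of $w$. Each word has exactly one code, and distinct words have distinct codes.

In a code, $\start:=p\land\X p$ holds exactly at the beginnings of frames. We identify a head with the suffix that begins at its frame. For $D\subseteq\Sigma$, let $\widehat D$ be the conjunction of $\start$ with the statement that the bits ahead spell a letter of $D$. Let $\widehat D'$ be the analogous formula that holds one position later; it uses $\X^{\lambda-1}\start$ in place of $\start$. Define
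\[
\exists(D,E)\,\varphi:=\neg\widehat E\U(\widehat D\land\varphi),\qquad
\forall(D,E)\,\varphi:=\bigl(\neg\widehat E'\land\exists(D,D)\,\varphi\bigr)\U\widehat E'.
\]
Both formulae contain $\varphi$ only once.

\begin{lemma}\label{lem:moves}
An \LTL-formula $\code$ defining the set of codes can be computed in polynomial time. A (multi)team of heads satisfies $\exists(D,E)\varphi$ iff $\varphi$ holds after some choice of options, and it satisfies $\forall(D,E)\varphi$ iff $\varphi$ holds after every choice. A choice gives each head one option under the strict semantics, and a nonempty set of options under the lax semantics.
\end{lemma}

The proof is in Appendix~\ref{app}. Let $K_0$ have two states labelled $\{p\}$ and $\emptyset$, the first of them initial, and all four transitions. Then $\Traces(K_0)$ contains every code. Hence model checking $\code\hookrightarrow\varphi$ on $K_0$ evaluates $\varphi$ with exactly one head for each word of $W$.

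\subsection{Blocks}

Fix a deterministic one-tape machine $M$ deciding a language in \TOWER, and let $\xi$ be an input. Write configurations as words over $\Gamma=\{0,1\}^\kappa$, with $\kappa\ge2$ fixed. Each symbol of the successor configuration is a fixed function of three adjacent symbols, with blanks assumed beyond the ends. Halting configurations are their own successors. We also read $\Gamma$ as the digits in base $g=2^\kappa$. Put
\[
N_1=1,\qquad N_{k+1}=g^{N_k}-2\ \ge\ 2^{N_k}.
\]
Choose $h\ge3$, polynomial in $|\xi|$, such that the computation on $\xi$ fits into $N_{h-1}$ tape positions.

For $1\le k<h$ and $r,\rho\in\Z_3$, let $x^k_{r,\rho}$ be a tuple of $\kappa$ Boolean variables of \emph{level} $k$. There is one more variable $z_0$, of level $h$. The letters of level $k$ are the brackets $\langle_k,\rangle_k$, the markers $\mm_k,\me_k,\ma_k,\mb_k$, and a set $\Lambda_k$ of \emph{labels}. Every label stands for a clause. The set $\Lambda_k$ contains the literals of level $k$. For $k<h$ it also contains the tuples $[r,\rho,c,c']_k$ with $c,c'\in\Gamma$, which stand for
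\[
x^k_{r,\rho}\ne c\ \lor\ x^k_{r+1,\rho}\ne c'.
\]

\begin{definition}\label{def:block}
The only $0$-block is the empty word, and its \emph{phase} is $0$. For $1\le k\le h$, a \emph{$k$-block} is a word
\[
\langle_k\ \mm_k\,y_0\,L_0\ \ \mm_k\,y_1\,L_1\ \cdots\ \me_k\,y_{n-1}\,L_{n-1}\ \ y_n\ \rangle_k ,
\]
where $n\ge1$, the last marker is $\me_k$, the $y_i$ are $(k-1)$-blocks, and the following hold.
\begin{enumerate}
\item If $k=1$, then $n=1$. If $k\ge2$, then $y_i$ has phase $i\bmod3$.
\item If $k<h$, then $L_i=[r,i\bmod 3,u_i,u'_i]_k$ with $r$ independent of $i$. We call $r$ the \emph{phase} of the block, and $u,u'\in\Gamma^n$ its first and second \emph{track}.
\item If $k<h-1$, then $u'=u+1$ as numbers, with the least significant digit first and no overflow. If $k=h-1$, then $u'$ arises from $u$ by the transition rule of $M$.
\item If $2\le k<h$, then the first track of $y_0$ has only digits $0$, and the second track of $y_n$ has only digits $g-1$.
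\item If $k=h$, then every $L_i$ is $z_0$. The first track of $y_0$ is the initial configuration on $\xi$, padded with blanks, and the second track of $y_n$ contains the accepting state.
\end{enumerate}
\end{definition}

The triples $(y_i,L_i,y_{i+1})$ are the \emph{$k$-cells} of the block. Such a cell has \emph{address} $y_i$ and is located at the marker before $y_i$. Consecutive cells thus overlap in one sub-block. Two blocks $y,y'$ \emph{match} if the second track of $y$ equals the first track of $y'$. A cell is \emph{sound} if its two blocks are correct and match, and a block is \emph{correct} if all its cells are sound. The $0$-block is correct and matches itself, so all $1$-blocks are correct.

\begin{lemma}\label{lem:blocks}
Let $1\le k<h$. All correct $k$-blocks have $N_k$ cells and the same sequence of pairwise distinct addresses. Each phase and each pair of tracks of length $N_k$ obeying condition~3 belong to exactly one correct $k$-block. Moreover, a correct $h$-block exists iff $M$ accepts $\xi$.
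\end{lemma}
\begin{proof}
The case $k=1$ is clear. For $k\ge2$, matching and condition~4 force $y_i$ to have the tracks $i$ and $i+1$, and force $n+1=g^{N_{k-1}}-1$. Thus $n=N_k$, and by induction each $y_i$ exists and is unique. The labels are determined by the phase and the tracks. Finally, the tracks in a correct $h$-block spell an accepting computation on $\xi$, and every such computation can be written in this way.
\end{proof}

\subsection{The clause game}

For $1\le k<h$, a \emph{helper} of level $k$ is a word
\[
\ma_k\ z\ \mb_k\ y\ \neg z,
\]
where $y$ is a $(k-1)$-block of some phase $\rho$, and $z$ is a variable in $x^k_{r,\rho}$ for some $r$. A helper has two \emph{helper cells}, which also count as $k$-cells: one located at $\ma_k$ with label $z$, and one located at $\mb_k$ with label $\neg z$. Both have $y$ as their address and only block. They are sound if $y$ is correct.

Let $W$ consist of all $h$-blocks, all helpers and the one-letter word $\neg z_0$. The blocks need not be correct.

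\begin{lemma}\label{lem:dfa}
The set $W$ and the set of $h$-blocks are intersections of lists of deterministic automata computable in polynomial time from $\xi$.
\end{lemma}

The proof is in Appendix~\ref{app}. Let $Z_k$ contain the labels of level greater than $k$ and the markers $\ma_j,\mb_j$ with $j<k$. Put $D_k=Z_k\cup\Lambda_k\cup\{\mm_{k-1},\me_{k-1}\}$, omitting the last two markers if $k=1$, and
\[
P_k=(D_k,\ Z_k\cup\Lambda_k),\qquad
P'_k=(D_k,\ Z_k\cup\{\me_{k-1}\}\cup\{\text{negative literals of level }k\}).
\]
The \emph{clause game} opens with the move $\exists(\{\mm_h,\me_h\},\{\me_h\})$, with $\neg z_0$ and all $\ma_j$ frozen. In it Eve picks a cell in every $h$-block. Then rounds $k=h,\dots,2$ are played, each consisting of the three moves
\[
\forall\bigl(\Sigma\setminus\Lambda_{k-1},\ \Sigma\setminus(\Lambda_{k-1}\cup\{\ma_{k-1}\})\bigr),\qquad \exists P_k,\qquad \exists P'_k .
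\]
Round $1$ consists of $\exists P_1$ alone.

At the start of round $k$, each head is on a $k$-cell, on $\neg z_0$, on a label of level greater than $k$, or on some $\ma_j$ with $j<k$. Adam's move picks one of the two cells in each helper of level $k-1$, and all other heads rest. Eve's moves affect only the heads on $k$-cells.

From a cell $(y,L,y')$, the move $P_k$ reaches $L$ and the cells of $y$. The move $P'_k$ then keeps a head that is in $y$ on cells of $y$, and lets a head on $L$ stay or proceed to any cell of $y'$. From $\ma_k$, the first move reaches only $z$, and the second reaches $z$ and the cells of $y$. From $\mb_k$, the two moves reach the cells of $y$ and $\neg z$. In every case, therefore:
\begin{quote}
\emph{In round $k$, Eve takes each head on a $k$-cell either to the label of that cell or to any $(k-1)$-cell in one of its blocks.}
\end{quote}
After round $1$ all heads are on labels. Eve wins if the corresponding clauses are simultaneously satisfiable.

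To analyse the game, let $1\le k<h$. A \emph{$k$-valuation} $v$ assigns a value $v(y,r)\in\Gamma$ to each correct $(k-1)$-block $y$ and each $r\in\Z_3$. A $k$-cell whose address $y$ has phase $\rho$ is \emph{false} under $v$ if it is sound and its label is false when $x^k_{r,\rho}=v(y,r)$ for all $r$. Otherwise it is \emph{true}. At level $h$ there is a single valuation $v_h$, under which exactly the sound cells are false. A valuation \emph{selects} a block if it makes all its cells false.

For each correct $y$ and each variable $z$ of the appropriate level and phase there is \emph{exactly one} helper. Adam's choices in the level-$k$ helpers with correct addresses therefore correspond bijectively to $k$-valuations. We write $v_k$ for the valuation that makes all his chosen cells true. This step relies on the strict semantics, since he cannot choose both cells of a helper.

\begin{lemma}\label{lem:select}
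Let $1\le k<h$. A $k$-valuation selects only correct blocks, and at most one of each phase. Two $k$-blocks of phases $r$ and $r+1$ are selected by a common valuation iff they are correct and match.
\end{lemma}
\begin{proof}
Let $y_0,\dots,y_{N_k-1}$ be the common addresses of the correct $k$-blocks, and put
\[
w_r=v(y_0,r)\cdots v(y_{N_k-1},r).
\]
As the addresses are distinct, every triple $(w_0,w_1,w_2)$ of words of length $N_k$ arises from some $v$. By the meaning of the labels, $v$ selects a block of phase $r$ with tracks $u,u'$ iff the block is correct, $w_r=u$ and $w_{r+1}=u'$. Uniqueness follows from Lemma~\ref{lem:blocks}. Blocks of phases $r$ and $r+1$ impose conditions on only one common word, $w_{r+1}$, and these conditions agree iff the blocks match.
\end{proof}

\begin{proposition}\label{prop:game}
Eve wins the clause game iff $M$ rejects $\xi$.
\end{proposition}
\begin{proof}
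Suppose that $M$ rejects, so that no $h$-block is correct. Eve opens by picking an unsound cell in each $h$-block. She ensures that, at the start of round $k$, all heads on $k$-cells are on cells true under $v_k$. She also builds a satisfying assignment level by level, starting with $z_0$ false.

In round $k\ge2$, Adam's move determines $v_{k-1}$, and the helper cells he chooses are true under it. Consider a head on a $k$-cell. If some block of the cell is not selected by $v_{k-1}$, Eve moves to a true cell in that block. Otherwise she moves to the label.

In the second case the cell is sound, by Lemma~\ref{lem:select}. Since the cell is also true, we have $k<h$, and the label is satisfied by setting $x^k_{r,\rho}=v_k(y,r)$ for all $r$, where $y$ is the address and $\rho$ is its phase. But $y$ is the only block of phase $\rho$ selected by $v_{k-1}$. So one assignment to the variables of level $k$ satisfies all labels entered in this round. In round $1$ all cells are sound and have the same empty address, so the same conclusion holds. Different levels use disjoint variables, and hence Eve wins.

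Now suppose that $M$ accepts. Adam ensures that, at the start of round $k$, some head is on a cell $(y,L,y')$ that is false under $v_k$, unless he has already won. For $k=h$, the head in a correct $h$-block is on such a cell. If $k\ge2$, Lemma~\ref{lem:select} lets him play a valuation $v_{k-1}$ selecting both $y$ and $y'$.

Consider this head and, if $k<h$, the heads of the level-$k$ helpers with address $y$. If Eve moves one of them to a $(k-1)$-cell, that cell belongs to $y$ or $y'$. It is then false under $v_{k-1}$, and the invariant is maintained. Otherwise, and always when $k=1$, all these heads move to their labels and stay there. For $k<h$ the helper literals state that $x^k_{r,\rho}=v_k(y,r)$ for all $r$, where $\rho$ is the phase of $y$. This contradicts $L$. For $k=h$, the label $L=z_0$ contradicts the word $\neg z_0$. In both cases Adam wins.
\end{proof}

\subsection{Reducing the winning condition to two bits}

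\begin{proposition}\label{prop:two}
From the clause game one can compute in polynomial time a game with the same winner in which all final letters carry values in $\{0,1\}^2$, and Eve wins iff all these values are equal.
\end{proposition}
\begin{proof}
Let $n$ be the number of Boolean variables. Put $\Omega_0=\{0,1\}^2$, and let $\Omega_{j+1}$ be the set of two-element subsets of $\Omega_j$. Since $|\Omega_j|\ge4$, we have $|\Omega_{j+1}|\ge\frac32|\Omega_j|$. The least $\ell$ with $|\Omega_\ell|\ge2n$ thus satisfies $\ell=O(\log n)$ and $|\Omega_\ell|=O(n^2)$. Identify the literals with distinct elements of $\Omega_\ell$. Add new heads $H_0,\dots,H_\ell$ and continue the play as follows.
\begin{enumerate}
\item For each old head, Eve picks a literal of its clause.
\item Adam picks a variable $z$ for $H_\ell$. Eve then picks $z$ or $\neg z$ for $H_\ell$. For each old head she picks any literal other than the complement of the one it holds.
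\item For $j=\ell-1,\dots,0$, Adam picks $\omega\in\Omega_j$ for $H_j$. Eve then picks an element of $\Omega_j\setminus\{\omega\}$ for $H_j$. For each head holding an element of $\Omega_{j+1}$ she picks one of its two members.
\end{enumerate}
Call a position \emph{uniform} if all heads that have received an element from Eve hold the same one.

If step~1 yields both $z$ and $\neg z$, then Adam prevents uniformity in step~2 by picking $z$. Otherwise, whichever $z$ he picks, one of $z,\neg z$ is available to all heads. So Eve can achieve uniformity in step~2 iff the clauses are simultaneously satisfiable.

In each stage of step~3, Eve preserves uniformity by picking a member of the common pair other than $\omega$. If the position is not uniform, two heads hold different pairs. These share at most one element, and Adam keeps the position non-uniform by picking that element, or any element if there is none. Hence the winner is unchanged.

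It remains to write these steps as moves. The choices for a single head form a tree of depth $2\ell+3$, with one child wherever that head has no choice. A branch has at most three nodes of degree $O(n^2)$, and at most $\ell$ further nodes of degree two. The trees therefore have polynomial size.

List the non-root nodes of a tree in preorder. Use new letters that record the depth of a node, whether it is a last child, and, for a leaf, its value in $\Omega_0$. Insert this listing after each label. For each $H_j$ add one word, consisting of a fresh letter followed by its listing, and freeze that fresh letter in the old moves. The listings do not affect the old moves, since their letters belong to none of the old sets.

For each depth $i$, add a move $(D,E)$ for the appropriate player. Here $D$ contains the letters of depth $i$, and $E$ contains those among them that mark last children. The options from a node of depth $i-1$ are exactly its children. Finally, the old automata can ignore the inserted letters, one more automaton checks the insertions, and the $\ell+1$ new words are added to the language of each automaton.
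\end{proof}

\subsection{Verifying blocks by implications}

Atoms that are not downward closed allow a different test of correctness, which is insensitive to multiplicities. For distinct letters $\sigma,\tau$, let $\sigma\leadsto\tau$ state that if some head is on $\sigma$, then some head is on $\tau$. This is a generalised atom applied to $\widehat{\{\sigma\}}$ and $\widehat{\{\tau\}}$.

Take two disjoint copies of $\Sigma$, called \emph{sides} $1$ and $2$. Let $W'$ consist of the $h$-blocks written in either copy, together with a fixed number of \emph{spectators}, which are one-letter words with fresh letters. A superscript $i$ on a letter means its copy on side $i$. A superscript $i$ on a move means that its sets are taken on side $i$ and that all letters outside that side are frozen.

\begin{proposition}\label{prop:imp}
One can compute in polynomial time a formula $\Theta\in\TL(\leadsto)$ with the following properties under both semantics.
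\begin{enumerate}
\item If a nonempty (multi)team of codes of words in $W'$ satisfies $\Theta$, then $M$ accepts $\xi$.
\item The team consisting of all spectators and both copies of a correct $h$-block satisfies $\Theta$.
\end{enumerate}
Spectators are never moved or discarded in the evaluation of $\Theta$.
\end{proposition}
\begin{proof}
Fix $\{s,d\}=\{1,2\}$. We compare words on different sides as words over $\Sigma$.

\emph{Comparing addresses.} A \emph{$k$-item} is either a label of level greater than $k$, or the pair $(y,L)$ formed by the address and label of a sound $k$-cell. The \emph{children} of $(y,L)$ are $L$ and the items of the cells of $y$. A label is its own only child. The move $P_k$ takes a head on a $k$-item exactly to its children.

If every child of a $k$-item $\iota$ is a child of a $k$-item $\iota'$, then $\iota=\iota'$. This is clear if $\iota$ is a label. If $\iota=(y,L)$, then $\iota'=(y',L)$ for some $y'$. The correct blocks $y,y'$ have the same addresses and the same label at each address, so they are equal. Define
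\[
\Inc_0:=\bigwedge_{L\text{ a label}}(L^d\leadsto L^s),\qquad
\Inc_k:=\forall^sP_k\ \exists^dP_k\ \Inc_{k-1}.
\]
Suppose that the heads of both sides are on $k$-items. We claim that $\Inc_k$ holds iff every item held on side $d$ is also held on side $s$, and we argue by induction on $k$. If the inclusion holds, Eve lets each head of side $d$ copy a choice that Adam made from the same item. If an item $\iota$ of side $d$ is missing on side $s$, Adam moves every head of side $s$ to a child that is not a child of $\iota$. Whatever Eve picks from $\iota$ is then missing on side $s$. This proves the claim.

Let $Q_k=(\{\mm_k,\me_k\},\{\me_k\})$. Put $\Addr_1:=\top$ and, for $k\ge2$,
\[
\Addr_k:=\forall^sQ_{k-1}\ \exists^dQ_{k-1}\ \Inc_{k-1}.
\]
From a $k$-cell, the move $Q_{k-1}$ reaches exactly the cells of its address. Suppose that the heads of both sides are on sound $k$-cells and that side $s$ is nonempty. The same argument shows that $\Addr_k$ holds iff every address on side $d$ occurs on side $s$.

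\emph{Testing matches.} Let $1\le k<h$, $\rho\in\Z_3$ and $c\in\Gamma$. Call a label $[r,\rho',b,b']_k$ \emph{bad} if $r=\rho$ and $b'\ne c$, or if $r=\rho+1$ and $b=c$. Let the \LTL-formula $\chi$ say that a head of side $d$ is on $\mm_k$ or $\me_k$ and that the next label of level $k$ is not bad. Heads outside side $d$ satisfy $\chi$. Let $\mathit{end}$ say that the head is on the copy of $\rangle_h$ on side $d$. The \emph{test} for $k,\rho,c$ is
\[
\forall^d\bigl(\{\mm_{k+1},\me_{k+1},\rangle_h\},\{\rangle_h\}\bigr)
\Bigl(\neg\mathit{end}\hookrightarrow
\forall^sQ_k\ \exists^dP_{k+1}\ \exists^dP'_{k+1}\ (\chi\land\Addr_k)\Bigr).
\]
Thus Adam picks arbitrary $(k+1)$-cells on side $d$, and cells of the first $k$-block of each word on side $s$. From each cell $(y,L,y')$ of side $d$, Eve must reach a cell of $y$ or $y'$ whose label is not bad and whose address occurs on side $s$.

Assume that all $k$-blocks in the team are correct and that side $s$ is nonempty. We claim that the test fails iff, for some cell $(y,L,y')$ of side $d$ and some $i<N_k$, the $i$th labels of $y$ and $y'$ are both bad. If this happens, Adam picks that cell, and picks the $i$th address throughout side $s$. If it does not, Eve uses any address that occurs on side $s$.

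Now $y$ and $y'$ have consecutive phases. Both labels are therefore bad iff $y$ has phase $\rho$, the $i$th symbol of its second track differs from $c$, and the $i$th symbol of the first track of $y'$ equals $c$. Consequently the tests for all $\rho$ and $c$ hold iff all $(k+1)$-blocks on side $d$ are correct.

\emph{The formula.} Let $\Theta$ be the conjunction of all tests, for both choices of $(s,d)$, and of the statements $\sigma\leadsto\langle_h^i$. Here $i\in\{1,2\}$, and $\sigma\ne\langle_h^i$ ranges over the first letters of words in $W'$. In a nonempty team satisfying $\Theta$, both sides are nonempty. By induction on $k$, all its $k$-blocks are correct. Lemma~\ref{lem:blocks} gives the first property, and the analysis of the tests gives the second.
\end{proof}

\section{Computational Properties}

We first remove the left-flatness hypothesis from the model checking theorem of \cite{KSV}.

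\begin{theorem}\label{thm:main}
Under the strict semantics the following hold.
\begin{enumerate}
\item Model checking of $\TL(\bor)$ is \TOWER-complete. It is hard already for the fixed structure $K_0$ and formulae with one proposition and two occurrences of $\bor$.
\item Model checking of formulae with at most one occurrence of $\bor$ is \PSPACE-complete.
\item Model checking of \TL{} with dependence atoms is \TOWER-complete. It is hard already with two occurrences of constancy atoms.
\end{enumerate}
\end{theorem}
\begin{proof}
For the upper bounds in claims 1 and 3, compute $C$, $m$ and $V_\varphi$ by Theorem~\ref{thm:count}. A structure $K$ has at least $j$ traces of colour $c$ iff its $j$-fold synchronous product has a path whose component traces satisfy $c$ and differ pairwise. This is an \LTL{} model checking question. The $m$-profile of $\Traces(K)$ can thus be computed in time elementary in $|K|$, $m$ and the size of $C$. We then look it up in $V_\varphi$.

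For the lower bounds, let $\mu_1,\dots,\mu_n$ be the moves of the game in Proposition~\ref{prop:two}. Let the \LTL-formulae $\alpha_1,\alpha_2$ read the two bits of the value of a final letter. By Lemma~\ref{lem:moves} and Propositions~\ref{prop:game} and~\ref{prop:two},
\[
\Traces(K_0)\models\code\hookrightarrow\mu_1\cdots\mu_n\bigl((\alpha_1\bor\neg\alpha_1)\land(\alpha_2\bor\neg\alpha_2)\bigr)
\]
iff $M$ rejects $\xi$. The formula is computable in polynomial time, and \TOWER{} is closed under complement. Each of the two Boolean disjunctions can be replaced by a constancy atom.

For claim 2, hardness and the case without $\bor$ follow from (F1) and (F3). Otherwise compute the ladder of Theorem~\ref{thm:ladder}. Checking it takes polynomially many \LTL{} model checking queries. Whether two distinct traces violate $\gamma_j$ is a query on the product of $K$ with itself.
\end{proof}

We next show how far the \PSPACE{} bounds extend when atoms are added.

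\begin{theorem}\label{thm:atoms}
Let $\A$ be a finite set of generalised atoms with the empty team property. For $\TL(\A)$ the following hold.
\begin{enumerate}
\item Strict model checking is \PSPACE-complete if all atoms in $\A$ are flat, and \TOWER-complete otherwise.
\item Strict satisfiability is \PSPACE-complete if all atoms in $\A$ are singleton closed, and \TOWER-complete otherwise.
\item Lax model checking and lax satisfiability are \PSPACE-complete if all atoms in $\A$ are downward closed, and \TOWER-hard otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
\PSPACE-hardness always follows from (F1) and (F3). For a tuple $\bar\alpha$ and a set $R\subseteq\{0,1\}^n$, let $\alpha_R$ be the \LTL-formula saying that the value of $\bar\alpha$ lies in $R$.

\emph{Upper bounds.} Let $\varphi^\flat$ arise from $\varphi$ by replacing each $[\bar\alpha]_\B$ with $\alpha_{\bigcup\B}$. By monotonicity, $\varphi$ entails $\varphi^\flat$. If all atoms are flat, the two formulae are equivalent. If all atoms are singleton closed, they agree strictly on multiteams with at most one member, because strict evaluation never increases the number of members. Then $\varphi$ is satisfiable iff $\varphi^\flat$ is.

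A downward closed atom is equivalent to the Boolean disjunction of the $\alpha_R$ with $R\in\B$. Under the lax semantics, (F2) lets us enumerate the selections and test each in polynomial space.

The \TOWER{} bound for strict model checking is proved as in Theorem~\ref{thm:main}. For strict satisfiability, we look for a nonzero profile in $V_\varphi$ that uses only satisfiable colours.

\emph{Downward closed atoms that are not flat.} Let $R$ be a minimal subset of $\bigcup\B$ that is not in $\B$. It has at least two elements, say $a$ and $a'$. Add to the game of Proposition~\ref{prop:two} one spectator for each element of $R\setminus\{a,a'\}$, frozen in all moves. Choose $\bar\alpha$ to take that element as its value on the spectator. On every other head let it take the value $a$ if $\alpha_1$ holds, and $a'$ if not.

By minimality of $R$, the atom $[\bar\alpha]_\B$ holds iff $\alpha_1$ is constant on the heads other than the spectators. Treat $\alpha_2$ in the same way. The reduction of Theorem~\ref{thm:main} then shows that strict model checking is hard.

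\emph{Atoms that are not downward closed.} Choose $S\notin\B$ minimal among the sets that are contained in a member of $\B$. Then $S\ne\emptyset$, and all proper subsets of $S$ are in $\B$. If the atom is not singleton closed, choose $S$ to be a singleton. Let $R$ be a minimal member of $\B$ containing $S$, and fix $a\in S$ and $a'\in R\setminus S$. Take $|R|+1$ spectators in $W'$.

For each statement $\sigma\leadsto\tau$ in $\Theta$, choose an injective map $\nu$ from $R$ to letters with $\nu(a)=\sigma$ and $\nu(a')=\tau$, all its other values being spectators. Let $\bar\alpha$ take the value $b$ on the letter $\nu(b)$, for each $b\in R$. Replace the statement by
\begin{equation}\label{eq:imp}
\neg\widehat{\nu(S)}\ \lor\ \bigl(\widehat{\nu(R)}\land[\bar\alpha]_\B\bigr),
\end{equation}
and call the resulting formula $\Theta^*$.

If all spectators are present, \eqref{eq:imp} is equivalent to $\sigma\leadsto\tau$. Indeed, if no head is on $\sigma$, we put exactly the heads on $\nu(S)$ on the right and obtain the value set $S\setminus\{a\}\in\B$. If some head is on $\sigma$, the value set on the right lies between $S$ and $R$. It belongs to $\B$ only if it equals $R$, and this can be achieved iff some head is on $\tau$. When $S=\{a\}$, the same reasoning shows that \eqref{eq:imp} entails $\sigma\leadsto\tau$ on every (multi)team.

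Let the \LTL-formula $\mathit{spec}$ define the codes of the spectators. Then $\Traces(K_0)$ satisfies
\[
\neg\mathit{spec}\lor(\code\land\Theta^*)
\]
iff some set of codes containing all spectators satisfies $\Theta^*$. By Proposition~\ref{prop:imp}, this holds iff $M$ accepts $\xi$. So model checking is hard under both semantics, which completes claim 1.

If the atom is not singleton closed, then $\Theta^*$ entails $\Theta$ by monotonicity. Hence $\code\land\Theta^*$ is satisfiable iff $M$ accepts $\xi$. This completes claim 2.

For lax satisfiability with arbitrary $S$, we add conjuncts that force all spectators to be present. By the annotation, an \LTL-formula $\first_\sigma$ can say at any position of a code that the word begins with $\sigma$. The offset of a position in its frame is definable too, and we may assume $\lambda\ge|S|$.

Let $\sigma$ be a first letter and let $\tau\ne\sigma$ be a spectator. Choose an injective map $\nu$ from $R$ to the spectators other than $\sigma$, with $\nu(a')=\tau$. Let $\bar\beta$ take the value $b$ throughout the code of $\nu(b)$. On codes of words beginning with $\sigma$, let it take exactly the values in $S$, according to the offset. Add the conjunct
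\[
\G\Bigl(\neg\first_\sigma\lor\Bigl(\bigl(\first_\sigma\lor\textstyle\bigvee_{b\in R}\first_{\nu(b)}\bigr)\land[\bar\beta]_\B\Bigr)\Bigr).
\]
If all spectators are present, this holds, since the value set $R$ can always be achieved on the right. Conversely, suppose that it holds and that some word begins with $\sigma$. Taking $f(t)=\N$ for all $t$ forces the value set on the right to contain $S$, and thus to equal $R$. The value $a'$ can come only from $\tau$, so $\tau$ is present.

A nonempty team of codes therefore satisfies all these conjuncts iff it contains all spectators. Their conjunction with $\code\land\Theta^*$ is satisfiable iff $M$ accepts $\xi$, which completes claim 3.
\end{proof}

\begin{remark}
Claim 1 also holds without the empty team property, if atoms that lack it count as non-flat. Theorem~\ref{thm:count} does not use that property. For hardness, let $\emptyset\notin\B$, let $R$ be a minimal member of $\B$, and fix $a\in R$. Add spectators for $R\setminus\{a\}$ to the game of Proposition~\ref{prop:two}. Let $\bar\alpha$ take the corresponding values on them and the value $a$ on all other heads. Then $\top\lor((\mathit{spec}\lor\alpha)\land[\bar\alpha]_\B)$ says that some head other than a spectator satisfies $\alpha$. Four such formulae say that, for each value in $\{0,1\}^2$, some head has a different value. Use them as the final condition and exchange $\exists$ and $\forall$ in all moves. The resulting formula holds iff Adam wins the original game.
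\end{remark}

\section{Conclusion}

We have shown that left-flatness cannot be dropped from the \PSPACE{} bound for strict model checking of $\TL(\bor)$. The full problem is decidable, but it is \TOWER-complete from the second Boolean disjunction on. For atoms with the empty team property, the boundary of \PSPACE{} is flatness for strict model checking, singleton closure for strict satisfiability, and downward closure for both lax problems. In the remaining lax cases we have given lower bounds only. Three questions arise from the proofs:
\begin{itemize}
\item Our moves use $\U$ to confine a head to part of a block. What is the complexity of strict model checking when the only temporal operators are $\X$, $\F$ and $\G$?
\item What is the exact complexity for a fixed nesting depth of non-flat temporal operators?
\item How does the classification of satisfiability extend to atoms without the empty team property?
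\end{itemize}

\begin{thebibliography}{99}
\bibitem{Hyper} M.~R. Clarkson, B.~Finkbeiner, M.~Koleini, K.~K. Micinski, M.~N. Rabe and C.~S\'anchez. Temporal logics for hyperproperties. In \emph{POST 2014}, pages 265--284.
\bibitem{CS} M.~R. Clarkson and F.~B. Schneider. Hyperproperties. \emph{Journal of Computer Security}, 18(6):1157--1210, 2010.
\bibitem{KSV} J.~Kontinen, M.~Sandstr\"om and J.~Virtema. Set semantics for asynchronous TeamLTL: Expressivity and complexity. arXiv:2304.10915, 2023. Also in \emph{MFCS 2023}, pages 60:1--60:14, and \emph{Information and Computation}, 304:105299, 2025.
\bibitem{KSV24} J.~Kontinen, M.~Sandstr\"om and J.~Virtema. A remark on the expressivity of asynchronous TeamLTL and HyperLTL. arXiv:2406.04833, 2024.
\bibitem{KMVZ} A.~Krebs, A.~Meier, J.~Virtema and M.~Zimmermann. Team semantics for the specification and verification of hyperproperties. In \emph{MFCS 2018}, pages 10:1--10:16.
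\bibitem{Lueck19} M.~L\"uck. Canonical models and the complexity of modal team logic. \emph{Logical Methods in Computer Science}, 15(2), 2019.
\bibitem{Lueck20} M.~L\"uck. On the complexity of linear temporal logic with team semantics. \emph{Theoretical Computer Science}, 2020. arXiv:2004.12682.
\bibitem{Pnueli} A.~Pnueli. The temporal logic of programs. In \emph{FOCS 1977}, pages 46--57.
\bibitem{SC} A.~P. Sistla and E.~M. Clarke. The complexity of propositional linear temporal logics. \emph{Journal of the ACM}, 32(3):733--749, 1985.
\bibitem{Stockmeyer} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.
\bibitem{VHFKY} J.~Virtema, J.~Hofmann, B.~Finkbeiner, J.~Kontinen and F.~Yang. Linear-time temporal logic with team semantics: Expressivity and complexity. In \emph{FSTTCS 2021}, pages 52:1--52:17.
\end{thebibliography}

\appendix
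\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
The formula $\code$ states the following.
\begin{itemize}
\item The trace begins with a frame, and each frame is well formed and followed by another.
\item The first frame carries a letter of $\Sigma$, records it as the first letter, and carries the initial states.
\item Consecutive frames record the same first letter and respect the transitions of each automaton.
\item A padding frame occurs. Every padding frame carries accepting states and is followed by a padding frame.
\end{itemize}
Each automaton is treated separately, so the size is polynomial. The operators $\F$ and $\G$ are not nested.

Consider $\neg\widehat E\U(\widehat D\land\varphi)$ under the strict semantics. Each $f(t)$ must be a position satisfying $\widehat D$. Every earlier position is $f'(t)$ for some $f'<f$, and so must violate $\widehat E$. These conditions say exactly that $f(t)$ is an option.

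Under the lax semantics, the function $f'(t)=\{j\mid j<\sup f(t)\}$ on $T'$ satisfies $f'<f$, and its values contain those of every other such function. The conditions on $f$ therefore say exactly that $f(t)$ is a nonempty set of options. Under both semantics, $\exists(D,D)$ deterministically advances each suffix to the first position satisfying $\widehat D$, even if the suffix begins inside a frame.

For $\forall(D,E)\varphi$, the same argument forces $f(t)$ to be the first position satisfying $\widehat E'$, or under the lax semantics the singleton of that position. This position is positive, so $T'=T$. Hence $f'(t)$ ranges over all positions, or all nonempty sets of positions, from the head up to the beginning of the first frame with a letter in $E$. Since $E\subseteq D$, the subsequent $\exists(D,D)$ maps these positions onto the options of the head.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dfa}]
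For each $k$, one automaton checks Definition~\ref{def:block} on every factor that runs from a letter $\langle_k$ to the next $\rangle_k$. For $k\ge2$ it treats each factor from $\langle_{k-1}$ to the next $\rangle_{k-1}$ as a sub-block. It checks that this factor uses only letters of level below $k$, and otherwise reads only its labels of level $k-1$.

The automaton stores its place in the pattern of the definition, the residue $i\bmod3$, the phase, and a carry or a window of three symbols. For $k=h$ it also stores a position in $\xi$. It thus has polynomially many states. By induction on $k$, in a word accepted by the first $k$ automata, every factor from $\langle_k$ to the next $\rangle_k$ is a $k$-block.

One more automaton checks the outer form of the word. For an $h$-block, it checks that the word is a single such factor of level $h$. For a helper, it remembers $k$ and $z$, and compares the phase of the enclosed block with the index $\rho$ of $z$. It also accepts $\neg z_0$. Keeping only the first of these alternatives gives the set of $h$-blocks.
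\end{proof}

\end{document}
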